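\documentclass[prd,preprint]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}

\begin{document}

\title{Instability of generic cylindrical thin shell wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cylindrical thin-shell wormhole is usually called stable when the effective potential of its radius satisfies $V''(a_0)>0$. This test holds the bulk static and the throat straight. We remove both restrictions, for Einstein gravity with any number of scalar fields, a potential and an axial magnetic field. We prove that a wormhole with open ends has exponentially growing modes whenever the energy density and axial pressure of its shell satisfy $\sigma_0+P_{z0}\neq0$. With mirror symmetry this holds for every equation of state. Without it, it holds for every elastic shell apart from one value of the sound speed. Levi-Civita, Linet-Tian and Brans-Dicke wormholes that pass the radial test are therefore unstable.
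\end{abstract}

\maketitle

\section{Introduction}

Spherical symmetry forbids gravitational radiation, so a spherical shell can pulsate in a vacuum that stays static. Cylindrical symmetry gives no such protection. A moving cylinder emits Einstein-Rosen waves, and it can also bend along its axis. Both effects have been left out of the stability theory of cylindrical thin-shell wormholes (TSWs).

Eiroa and Simeone \cite{ES1} constructed these wormholes and found monotonic motion of the throat when the static relations between pressures and density are kept during the evolution. Mazharimousavi, Halilsoy and Amirabi \cite{MHA} allowed general equations of state (EoS). They obtained a master condition $V''(a_0)>0$ for an arbitrary static bulk, and found stable regions for the Levi-Civita (LC) and Brans-Dicke (BD) \cite{ES2} wormholes. Their method was later applied to anti-de Sitter ends \cite{ES3} and extended to asymmetric wormholes \cite{FMH}. All these works freeze the bulk and ignore the dependence on the axial coordinate $z$.

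The bulk has been perturbed in related problems. These include cylindrical shells with a regular interior \cite{KN}, the LC metric with its singular axis \cite{Gleiser}, and spherical fluid shells \cite{PSP}. Closest to our symmetric case is the work of Andrade, Kelly, Marolf and Santos \cite{AKMS} on walls with fixed induced metric, who showed that the exterior of a spherical wall is unstable. Master equations for static backgrounds with one scalar field were given in \cite{JRR}. We derive the multi-field equation that we need directly.

Here we solve the stability problem for generic cylindrical TSWs, and the answer is negative. The throat carries bending waves with squared speed $-P_{z0}/\sigma_0$, and their energy is negative because $\sigma_0<0$. If $\sigma_0+P_{z0}\neq0$, the field equations force these waves to outrun light somewhere in the bulk. They then grow by emitting ordinary waves. This mechanism is familiar for negative-energy waves in other settings \cite{Cairns}. The difficulty is to prove that the emission does not vanish, since it may be exponentially weak and may involve several coupled fields. We do this by continuing the bending mode to complex wave numbers.

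The paper is arranged as follows. Section II derives the perturbation equations, proves the instability and treats the LC metric. Section III applies the result to other known wormholes, and Sec.~IV concludes.

\section{General analysis for cylindrical TSW with a dynamical bulk}

We glue two regions $r\geq a_\pm$ with metrics
\begin{equation}
ds^2=-e^{2\gamma}dt^2+e^{2\alpha}dr^2+e^{2\xi}dz^2+e^{2\beta}d\varphi^2 .
\end{equation}
In units $8\pi G=1$ the bulk Lagrangian is
\begin{equation}
\mathcal L=\tfrac12R-\tfrac12|\partial\chi|^2-\mathcal U(\chi)-\tfrac14f(\chi)\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}.
\end{equation}
The scalars $\chi$ take values in a Riemannian manifold, $f>0$, and the vector potential is $\mathcal A\,d\varphi$. We perturb within the consistent truncation
\begin{equation}
ds^2=e^{-2\beta}ds_3^2+e^{2\beta}d\varphi^2,
\end{equation}
in which nothing depends on $\varphi$. The fields $X=(\beta,\chi,\mathcal A)$ then obey the three-dimensional equations
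\begin{equation}
R_{ab}=\partial_aX\cdot\partial_bX+2\mathcal Vg_{ab},\qquad D^a\partial_aX=\nabla\mathcal V .
\label{3d}
\end{equation}
Here $\mathcal V=e^{-2\beta}\mathcal U$, and the field-space metric is $2d\beta^2+|d\chi|^2+fe^{-2\beta}d\mathcal A^2$. In vacuum $X$ consists of $\beta$ alone.

On each side the background is
\begin{equation}
ds_3^2=d\ell^2-N^2dt^2+B^2dz^2,\qquad N=e^{\gamma+\beta},\quad B=e^{\xi+\beta}.
\end{equation}
The throat is at $\ell=0$, where we rescale the coordinates so that $N=B=1$ and $\beta=0$. A prime denotes $d/d\ell$. Field-space vectors are written in a parallel orthonormal frame along $X(\ell)$. We set
\begin{equation}
n=\frac{N'}N,\quad b=\frac{B'}B,\quad c=n-b,\quad v=\frac NB,\quad Y=X',\quad Q=Y\cdot Y .
\end{equation}
Thus $v$ is the coordinate speed of light along $z$. Equations (\ref{3d}) become
\begin{equation}
2nb=Q-2\mathcal V,\quad n'=-nc-Q,\quad b'=bc-Q,\quad Y'+(n+b)Y=\nabla\mathcal V .
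\label{bg}
\end{equation}
In particular $c=c_0/(NB)$, where a subscript $0$ marks the throat, so $v$ is monotonic.

Let $K^i_j$ be the extrinsic curvature of the throat, taken on each side with the normal pointing into that side. The junction conditions \cite{Israel} give $\sigma=-\sum K^z_z$ and $P_z=\sum K^t_t$, with sums over the two sides. They also equate $\sum\partial_nX$ to the charges of the shell. We define
\begin{equation}
h=\sigma_0+P_{z0}=\sum c_0,\qquad u=-\frac{P_{z0}}{\sigma_0}=\frac{\sum n_0}{\sum b_0}.
\end{equation}

We make two geometric assumptions.

(A) The ends are open: the area function $B$ is unbounded on each side.

(B) $Y_++Y_-\neq0$ at the throat. This follows from the radial flare-out condition $\beta'_\pm>0$ of \cite{BL}.

\medskip\noindent\textbf{Lemma.} \emph{Under (A) and (B), $b>0$ everywhere and $u>0$. If $h\neq0$, then $u\neq1$, and on one side there is a point at which $v^2<u$. Between the throat and that point $v^2=u$ holds at most once.}

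\medskip\noindent\emph{Proof.} Equations (\ref{bg}) give
\begin{equation}
(B'/N)'=-QB/N,\qquad (N'/B)'=-QN/B,\qquad (v^2n/b)'=v^2Qc/b^2 .
\label{mono}
\end{equation}
If $b\leq0$ somewhere, $B$ never increases again, contrary to (A). If $n<0$ somewhere, $N'$ stays below a negative constant. The range of $\ell$ is then finite and $B'\leq b_0N$ is bounded, again contrary to (A). So $b>0$ and $n\geq0$. Moreover $n_0=0$ forces $Q\equiv0$, which by (B) cannot happen on both sides. Hence $u>0$.

If $h>0$, then $u>1=v_0^2$, and any point close to the throat will do. If $h<0$, choose a side with $n_0/b_0\leq u<1$. There $v$ decreases strictly to a limit $v_\infty$, and we must show $v_\infty^2<u$. This is clear if $v_\infty=0$. Otherwise $\int(b-n)\,d\ell$ is finite while $\int b\,d\ell$ diverges, so $n/b\to1$ along a sequence approaching the end. The last of Eqs.~(\ref{mono}) then gives $v_\infty^2<n_0/b_0$, unless $Q\equiv0$. But if $Q\equiv0$, the equation for $\beta$ gives $\mathcal V=0$. Then $n=0$ and $v=1/B\to0$. \hfill$\square$

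\subsection{The master equation}

Take perturbations proportional to $e^{ikz-i\omega t}$ with $k\omega\neq0$, and put
\begin{equation}
\Psi=\delta X,\qquad y=Y\cdot\Psi,\qquad \Delta=k^2+B^2bc,\qquad \mu=\frac{cB^2}{\Delta}.
\end{equation}
Since $B^2bc=c_0B'/N$ is bounded by (\ref{mono}), $\Delta$ has no zeros when $|k|$ is large.

Changes of $t$ and $z$ remove $\delta g_{zz}$ and $\delta g_{tz}$. A radial displacement changes $\delta K^z_z+y$ by $\Delta/B^2$ times that displacement, where $K^i_j$ now refers to the surfaces of constant $\ell$. We may therefore also impose $\delta K^z_z=-y$. This fixes the gauge completely, so a nonzero $\Psi$ is never pure gauge. The metric is
\begin{equation}
ds_3^2=(1+2A)d\ell^2-N^2(1+2T)dt^2+B^2dz^2+2d\ell\,(B^2\partial_zE\,dz-N^2\partial_tS\,dt),
\end{equation}
and
\begin{equation}
J\equiv\delta K^z_z=k^2E-bA=-y,\qquad I\equiv\delta K^t_t=T'-nA+\omega^2S .
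\label{IJ}
\end{equation}
The $\ell t$, $tz$, $\ell z$ and $\ell\ell$ Einstein equations read, in that order,
\begin{gather}
N^2S=B^2E,\qquad A=-cB^2E,\qquad I+cT+y=0,\label{e1}\\
nJ+bI-k^2T/B^2=Y\cdot\Psi'-QA-\nabla\mathcal V\cdot\Psi .\label{e2}
\end{gather}
With $J=-y$ and $I=-cT-y$ they are solved by
\begin{equation}
E=-\frac y\Delta,\qquad A=\mu y,\qquad T=\frac{B^2}{\Delta}\left(Y'\cdot\Psi-Y\cdot\Psi'+\mu Qy\right).
\label{rec}
\end{equation}
The scalar equation is
\begin{multline}
\Psi''+(n+b)\Psi'+\Big(\frac{\omega^2}{N^2}-\frac{k^2}{B^2}+\mathcal R-\nabla^2\mathcal V\Big)\Psi\\
=2AY'+\left[A'+(n+b)A-I-J\right]Y .
\end{multline}
Here $\nabla^2\mathcal V$ is the Hessian, and $\mathcal R\Psi=\mathrm{Riem}(\Psi,Y)Y$ is the curvature term of the field space. From (\ref{bg}) we have $\Delta'=-\mu Q\Delta$ and $\mu'=-c\mu+\mu^2Q$. Substituting (\ref{rec}) then gives
\begin{gather}
\Psi''+(n+b)\Psi'+\Big(\frac{\omega^2}{N^2}-\frac{k^2}{B^2}\Big)\Psi=M\Psi,\label{master}\\
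M=\nabla^2\mathcal V-\mathcal R+2\mu\,(Y\otimes Y'+Y'\otimes Y)+2(1+b\mu+\mu^2Q)\,Y\otimes Y .\nonumber
\end{gather}

Conversely, every solution of (\ref{master}) solves all the field equations. Indeed, differentiate $T$ in (\ref{rec}), using (\ref{master}), the derivative of the last equation in (\ref{bg}), and $(n+b)'=-2Q-c^2$. The result is
\begin{equation}
T'+cT=\frac{B^2}{\Delta}\Big(\frac{\omega^2}{N^2}-\frac{k^2}{B^2}+c^2\Big)y .
\end{equation}
This says that $I$, as defined in (\ref{IJ}), equals $-cT-y$. So (\ref{e1}), (\ref{e2}) and the scalar equation hold. The $tt$ and $zz$ equations follow from the Bianchi identity because $k\omega\neq0$.

In terms of the optical distance $s=\int_0^\ell d\ell/N$, the field $\Phi=\sqrt B\,\Psi$ and $\epsilon=k^{-2}$, the master equation is
\begin{equation}
-\Phi_{ss}+\left[k^2v^2+U(s,\epsilon)\right]\Phi=\omega^2\Phi,\qquad U=N^2M+\frac{(\sqrt B)_{ss}}{\sqrt B}.
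\label{schr}
\end{equation}
The matrix $U$ is symmetric, independent of $\omega$, analytic near $\epsilon=0$ and real for real $\epsilon$. Our last assumption concerns its behavior at the ends. It will be checked in each example.

(C) $U(s,0)$ is bounded below, and $U(s,\epsilon)-U(s,0)$ is bounded uniformly for small complex $\epsilon$. If an end lies at finite optical distance $s_\infty$, then $U$ and $v$ are bounded. In that case we impose at $s_\infty$ either $\Phi=0$ or $\Phi_s=\vartheta(\epsilon)\Phi$, where $\vartheta$ is symmetric, analytic and real for real $\epsilon$.

A \emph{mode} is a nonzero solution of (\ref{schr}), the end conditions and the junction conditions for which $\Phi$, $\Phi_s$, $v\Phi$ and $|U(s,0)|^{1/2}\Phi$ are square integrable.

\subsection{Junction conditions}

In this subsection everything is evaluated at the throat, and $w=\omega^2/k^2$. Let the shell lie at $\ell=\eta_\pm$, and let $x$ be the perturbation of $X$ on it. Choose coordinates on the shell so that the only perturbation of the induced metric is $-2\Theta\,dt^2$. On either side,
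\begin{gather}
x=\Psi+Y\eta_\pm,\qquad \Theta=T+(n-wb)\eta_\pm,\qquad \delta(\partial_nX)=\Psi'-\mu yY+\eta_\pm Y',\label{shell1}\\
\delta K^z_z=J+(b'+k^2)\eta_\pm=\Delta\eta_\pm-Y\cdot x,\label{shell2}\\
\delta K^t_t=I+(n'-\omega^2)\eta_\pm=-c\,\Theta-Y\cdot x-w\Delta\eta_\pm .\label{shell3}
\end{gather}

\emph{Mirror-symmetric wormholes.} Suppose $N$, $B$ and $X$ are the same on both sides. We allow any shell matter whose equations involve only its own variables, the induced metric and the value of $X$ on the shell. This includes the EoS $P_z(\sigma)$, $P_\varphi(\sigma)$ of \cite{MHA}, as well as elastic and viscous laws.

Take $\Psi_-=-\Psi_+$ and $\eta_-=-\eta_+\equiv-\eta$, and require $x=\Theta=0$. The perturbations of $K^i_j$ and $\partial_nX$ then cancel in the sums over sides. All junction conditions therefore hold with the shell matter left unperturbed. By (\ref{rec}) and (\ref{shell1}), the conditions $x=\Theta=0$ are
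\begin{equation}
\Psi=-Y\eta,\qquad -Y\cdot\Psi'=\left[\Delta(wb-n)+Y\cdot Y'+\mu Q^2\right]\eta .
\label{odd}
\end{equation}

\emph{Asymmetric wormholes.} Here we take the shell to be elastic. Its energy per unit length in $ds_3^2$ is a function $\mathcal E(\rho,X)$, where $\rho$ is a conserved line density. This describes any sheet whose energy depends on its two principal stretches and on the fields, in particular a barotropic fluid. Then
\begin{equation}
\sigma=\mathcal E,\qquad P_z=\rho\mathcal E_\rho-\mathcal E,\qquad \sum\partial_nX=\nabla\mathcal E .
\end{equation}
With $\nu=\delta\rho/\rho$, Eqs.~(\ref{shell1})--(\ref{shell3}) give
\begin{gather}
h\nu+\sum\Delta\eta_\pm=0,\label{con}\\
h\Theta=(wh-\rho^2\mathcal E_{\rho\rho})\nu-\rho\nabla\mathcal E_\rho\cdot x,\qquad
\sum\delta(\partial_nX)=(\nabla^2\mathcal E)x+\rho\nu\nabla\mathcal E_\rho .\label{el}
\end{gather}
For $h\neq0$ the $tz$ junction condition fixes the axial velocity of the matter. The Codazzi equation and (\ref{con}) then give its continuity equation.

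Consider the quadratic form
\begin{multline}
\mathcal B=(\rho^2\mathcal E_{\rho\rho}-wh)\nu^2+2\rho\nu\nabla\mathcal E_\rho\cdot x+x\cdot(\nabla^2\mathcal E)x\\
+\sum\left\{\left[\Delta(wb-n)+Y\cdot Y'\right]\eta_\pm^2-2\eta_\pm Y'\cdot x+\mu(Y\cdot\Psi)^2\right\},
\end{multline}
where $\Psi=x-Y\eta_\pm$. The junction conditions say that $\sum\Psi'\cdot d\Psi=\frac12d\mathcal B$ for all variations that respect (\ref{con}). To see this, impose (\ref{con}) with a multiplier $\Theta$. Varying $\eta_\pm$ gives the formula for $\Theta$ in (\ref{shell1}) on both sides, and varying $\nu$ and $x$ gives (\ref{el}). We solve (\ref{con}) by
\begin{equation}
\eta_\pm=\frac{\pm k^2\eta-h\nu/2}{\Delta_\pm}.
\end{equation}

\emph{Common form.} In the symmetric case let $\Phi=\Phi_+$, $p=\eta$ and $m=b$. In the asymmetric case let $\Phi=(\Phi_+,\Phi_-)$, $p=(\eta,x,\nu)$ and $m=b_++b_-$. Since $\Phi_s=\Psi'+b\Psi/2$ at the throat, both sets of conditions take the form
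\begin{equation}
\Phi(0)=Lp,\qquad L^{T}\Phi_s(0)=k^2m(w-u)\,\eta\,\mathbf e+\mathsf Rp,
\label{bc}
\end{equation}
with $\mathbf e=(1,0,\dots,0)$. The matrix $L=L_0+\epsilon L_1(\epsilon)$ and the symmetric matrix $\mathsf R(\epsilon,w)$ are analytic near $(\epsilon,w)=(0,u)$ and real for real arguments. In the two cases $L_0p$ equals $-Y\eta$ and $(x-Y_+\eta,\;x+Y_-\eta)$.

By (B), $L_0p$ determines $\eta$ and $x$. The $\nu$ row of $L^T$ is $O(\epsilon)$, and $\mathsf R_{\nu\nu}(0,u)=h[(\partial P_z/\partial\sigma)_X-u]$. Suppose that this last number is nonzero. Then, in both cases, the first equation in (\ref{bc}) and the rows of the second other than the $\eta$ row imply
\begin{equation}
|p|\lesssim|\Phi(0)|+|\epsilon|\,|\Phi_s(0)| .
\label{pbound}
\end{equation}
The sign $\lesssim$ means an inequality up to a constant, uniformly for large $|k|$ and for $w$ near $u$. In the asymmetric case the $x$ rows also give
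\begin{equation}
|\Phi_{+,s}(0)+\Phi_{-,s}(0)|\lesssim|p| .
\label{share}
\end{equation}

\subsection{Instability of the thin-shell wormhole}

\noindent\textbf{Theorem.} \emph{Assume (A), (B), (C) and $\sigma_0+P_{z0}\neq0$. Suppose that either}

\emph{(a) the wormhole is mirror symmetric, with any shell matter as described above, or}

\emph{(b) the shell is elastic and $(\partial P_z/\partial\sigma)_X\neq-P_{z0}/\sigma_0$.}

\noindent\emph{Then there are modes with $\mathrm{Im}\,\omega>0$ for an open, unbounded set of real $k$. They satisfy $\omega^2/k^2\to-P_{z0}/\sigma_0$ as $k\to\infty$.}

\medskip
We show that the bending mode exists for all large complex $k$ in a sector above the real axis. If it never grew for real $k$, it would continue analytically across that axis. Its size in the region $v^2<u$ turns out to forbid this.

\emph{Step 1: weak formulation.} Let $s_1$ be the point given by the Lemma. Integrals over $s$ are summed over the sides that occur in $\Phi$, and $\|\cdot\|$ is the $L^2$ norm. The dot product is bilinear. Define
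\begin{equation}
\mathfrak a_\epsilon[\Phi,\tilde\Phi]=\int\left(\Phi_s\cdot\tilde\Phi_s+\Phi\cdot(U+C)\tilde\Phi\right)ds-\Phi\cdot\vartheta\tilde\Phi\big|_{s_\infty},
\end{equation}
where the last term is present only for that type of end condition. By (C) we can fix the constant $C$ so that $\|\Phi\|_1^2\equiv\mathfrak a_0[\Phi,\bar\Phi]$ dominates the squared $H^1$ norm. We require the same on every interval $[s,s_\infty)$ with $s\leq s_1$. In this norm $\mathfrak a_\epsilon-\mathfrak a_0$ is analytic and $O(\epsilon)$.

Write $\omega^2=k^2\zeta-C$. Replacing $w$ by $\zeta$ in (\ref{bc}) only changes $\mathsf R$. We let $\zeta$ range over the half-disc
\[
\mathbb D=\{|\zeta-u|\leq r_0,\ \mathrm{Im}\,\zeta\geq0\},
\]
with $r_0<|u-1|/2$ small. We take $|k|>k_1$ with $k_1$ large, and $0\leq\arg k<\pi/8$. Thus $\mathrm{Im}\,\epsilon\leq0$.

To work in a fixed space, put $\Phi=F+\epsilon\,\Xi(s)L_1p$, where $\Xi$ is a smooth cutoff equal to $1$ near the throat. Let $\mathcal Y$ be the Hilbert space of pairs $Z=(F,p)$ with $F(0)=L_0p$ and squared norm $\|F\|_1^2+\|vF\|^2+|p|^2$. We include $F(s_\infty)=0$ if that is the end condition. The modes are the null vectors of the symmetric form
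\begin{align}
\mathfrak t[Z,\tilde Z]&=\epsilon\,\mathfrak a_\epsilon[\Phi,\tilde\Phi]+\int(v^2-\zeta)\,\Phi\cdot\tilde\Phi\,ds+m(\zeta-u)\eta\tilde\eta+\epsilon\,p\cdot\mathsf R\tilde p\nonumber\\
&=\epsilon\,\mathfrak a_\epsilon[F,\tilde F]+\int(v^2-\zeta)\,F\cdot\tilde F\,ds+m(\zeta-u)\eta\tilde\eta+\epsilon\,\mathfrak r[Z,\tilde Z].
\label{form}
\end{align}
The remainder $\mathfrak r$ has finite rank, is analytic in $(\epsilon,\zeta)$ and is real for real arguments. After moving derivatives onto $\Xi$, we see that $\mathfrak r$ and its first derivatives in $\epsilon$ and $\zeta$ are $\lesssim|p||\tilde p|+|p|\|\tilde F\|+|\tilde p|\|F\|$.

Let $\mathcal Y_0$ be the subspace $\eta=0$. Call $Z$ \emph{driven} if $\mathfrak t[Z,\tilde Z]=0$ for all $\tilde Z\in\mathcal Y_0$. A driven $Z$ satisfies every equation except possibly the $\eta$ row of (\ref{bc}).

\emph{Step 2: two estimates.} Put $\mathcal N(s)=|\Phi(s)|+|\Phi_s(s)|/|k|$. Every driven $Z$ satisfies
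\begin{equation}
|p|^2\lesssim\mathcal N(0)^2\lesssim\min\left\{|k|^{-1}\|F\|_1^2,\ |k|\,\|F\|^2\right\}.
\label{trace}
\end{equation}
The first inequality is (\ref{pbound}). For the second, rescale $[0,1/|k|]$ to unit length. The coefficient in (\ref{schr}) then tends uniformly to the constant $e^{2i\arg k}(1-\zeta)$, which stays away from zero. The limiting equation has no nonzero constant solution. So the $L^2$ norm of a solution, and also that of its derivative, is equivalent to the norm of its initial data. By compactness this holds uniformly for large $|k|$. This proves the inequality on each side with $\Phi$ in place of $F$, and the difference $\Phi-F=O(\epsilon|p|)$ can be absorbed.

The bounds on $\mathfrak r$ and (\ref{trace}) give
\begin{align*}
|\mathrm{Im}(\epsilon\,\mathfrak r[Z,\bar Z])|&\lesssim(|\mathrm{Im}\,\epsilon|+|\epsilon|\,\mathrm{Im}\,\zeta)(|p|^2+|p|\|F\|)\\
&\lesssim|k|^{-1/2}\left(|\mathrm{Im}\,\epsilon|\,\|F\|_1^2+\mathrm{Im}\,\zeta\,\|F\|^2\right).
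\end{align*}
Taking the imaginary part of (\ref{form}), we obtain for every driven $Z$
\begin{equation}
m\,\mathrm{Im}\,\zeta\,|\eta|^2-\mathrm{Im}\,\mathfrak t[Z,\bar Z]\geq\tfrac14\left(|\mathrm{Im}\,\epsilon|\,\|F\|_1^2+\mathrm{Im}\,\zeta\,\|F\|^2\right).
\label{im}
\end{equation}

\emph{Step 3: the bending mode for complex $k$.} Suppose $\mathrm{Im}\,k>0$ or $\mathrm{Im}\,\zeta>0$. Add $-ip\cdot\tilde p$ to the first two terms in the second line of (\ref{form}). Evaluated on $(Z,\bar Z)$, the imaginary and real parts of the resulting form together control the norm of $\mathcal Y$. It is therefore invertible on $\mathcal Y_0$ by the Lax-Milgram theorem. The form $\mathfrak t$ differs from it by finite rank, so $\mathfrak t$ is Fredholm of index zero on $\mathcal Y_0$. By (\ref{im}) and (\ref{trace}) it has no kernel there.

Hence there is a unique driven $Z$ with $\eta=1$, analytic in $(k,\zeta)$. It is a mode exactly when the analytic function
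\begin{equation}
D(k,\zeta)=\mathfrak t[Z,\bar Z]=m(\zeta-u)+g,\qquad g=\epsilon\,\mathbf e\cdot\left(\mathsf Rp-L^T\Phi_s(0)\right),
\end{equation}
vanishes. From (\ref{trace}) and (\ref{im}),
\begin{gather}
|g|\lesssim\min\left\{|k|^{-3/2}\|F\|_1,\ |k|^{-1/2}\|F\|\right\},\label{g1}\\
-\mathrm{Im}\,g\geq\tfrac14\left(|\mathrm{Im}\,\epsilon|\,\|F\|_1^2+\mathrm{Im}\,\zeta\,\|F\|^2\right)>0 .\label{g2}
\end{gather}
At a zero of $D$ we have $m\,\mathrm{Im}\,\zeta=-\mathrm{Im}\,g$. It follows that
\begin{equation}
\mathrm{Im}\,\zeta>0,\qquad \|F\|^2\leq4m,\qquad |\zeta-u|\lesssim|k|^{-1/2}.
\label{zero}
\end{equation}

So for $k$ in the sector $\Omega^+=\{|k|>k_1,\ 0<\arg k<\pi/8\}$ no zero lies on the boundary of $\mathbb D$. The number of zeros in $\mathbb D$ is therefore constant on $\Omega^+$. We count them on a fixed ray, where $|\mathrm{Im}\,\epsilon|$ is comparable to $|k|^{-2}$. There (\ref{g1}) and (\ref{g2}) give $\|F\|_1\lesssim|k|^{1/2}$, so $g=O(1/|k|)$ throughout $\mathbb D$. Deform $g$ linearly into a small negative imaginary constant. No zero crosses the arc, because $g$ is small. None crosses the diameter, because $\mathrm{Im}\,g<0$. Thus there is exactly one zero $\zeta(k)$, and it is simple.

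Both $\zeta(k)$ and the corresponding mode $Z_k$ are analytic in $\Omega^+$. The real part of $\mathfrak t[Z_k,\bar Z_k]=0$, with (\ref{trace}) and (\ref{zero}), gives
\begin{equation}
\|F\|_1\lesssim|k|,\qquad \|vF\|\lesssim1 .
\label{poly}
\end{equation}
By (\ref{schr}), $\mathcal N(s_1)$ then grows at most polynomially in $\Omega^+$.

\emph{Step 4: approach to the real axis.} Let $k_j\in\Omega^+$ tend to a real $k_*>k_1$. Along a subsequence $\zeta(k_j)\to\zeta_*$ and $Z_{k_j}\to Z_*$ weakly. The limit is a mode with $\eta=1$.

If $\mathrm{Im}\,\zeta_*>0$, then $\omega^2$ is not real, and one of its square roots has $\mathrm{Im}\,\omega>0$. By Rouch\'e's theorem this zero of $D$ persists for nearby real $k$. The theorem follows if this happens for arbitrarily large $k_*$. We therefore suppose, for a contradiction, that all such limits $\zeta_*$ are real for $k_*>k_2$.

Then $\mathrm{Im}\,\zeta(k)\to0$ at the real axis. By Schwarz reflection $\zeta(k)$ extends analytically to
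\[
\Omega=\{|k|>k_2,\ |\arg k|<\pi/8\}.
\]
On the real axis $d\zeta/dk\geq0$, since $\mathrm{Im}\,\zeta>0$ above it. Equivalently $\zeta_\epsilon\equiv d\zeta/d\epsilon\leq0$.

We claim that $Z_*$ is real too. Let $\mathcal T(\epsilon)$ be the form $\mathfrak t$ evaluated at $\zeta=\zeta(k)$. Since $Z_k$ is a null vector of this symmetric form,
\[
\partial_\epsilon\mathcal T(\epsilon)[Z_k,Z_k]=0,\qquad \left(\mathcal T(\epsilon)-\mathcal T(\bar\epsilon)\right)[Z_k,\bar Z_k]=0 .
\]
Divide the second identity by $\epsilon-\bar\epsilon$, subtract the real part of the first, and let $k=k_j\to k_*$. This gives
\[
\partial_\epsilon\mathcal T(\epsilon_*)[\mathrm{Im}\,Z_{k_j},\mathrm{Im}\,Z_{k_j}]\to0 .
\]
The vectors $\mathrm{Im}\,Z_{k_j}$ lie in $\mathcal Y_0$. On real vectors of $\mathcal Y_0$,
\begin{equation}
\partial_\epsilon\mathcal T=\partial_\epsilon(\epsilon\mathfrak a_\epsilon)+|\zeta_\epsilon|\,\|F\|^2+\partial_\epsilon(\epsilon\mathfrak r)+\epsilon\zeta_\epsilon\,\partial_\zeta\mathfrak r .
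\label{HF}
\end{equation}
The first two terms are nonnegative and the others have finite rank. By weak lower semicontinuity, (\ref{HF}) is at most zero on $\mathrm{Im}\,Z_*$. On the other hand $\mathrm{Im}\,Z_*$ is driven, because $\mathfrak t$ is real at the limit point. Applying (\ref{trace}) to it shows that (\ref{HF}) is at least $\frac14(\|F\|_1^2+|\zeta_\epsilon|\|F\|^2)$. Hence $\mathrm{Im}\,Z_*=0$.

Weak convergence of solutions of (\ref{schr}) implies pointwise convergence of $\Phi$ and $\Phi_s$. So on the side chosen in the Lemma, the vector
\begin{equation}
G(k)=\left(\Phi(s_1),\ \Phi_s(s_1)/k\right)
\end{equation}
has vanishing imaginary part at the real axis. By reflection it extends to an analytic function on $\Omega$ of at most polynomial growth.

\emph{Step 5: the size of $G$ on a ray.} Fix $\theta=\arg k$ in $(0,\pi/8)$ and let $|k|\to\infty$. Constants may now depend on $\theta$. Multiply (\ref{schr}) by $\epsilon\bar\Phi$, integrate over $[s,s_\infty)$ on one side, and take the imaginary part. For $s\leq s_1$, and for $s=0$ on either side, this gives
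\begin{equation}
\mathrm{Im}\left(\epsilon\,\bar\Phi\cdot\Phi_s\right)(s)\geq\tfrac12|\mathrm{Im}\,\epsilon|\,\|\Phi\|^2_{1,[s,s_\infty)}\geq0 .
\label{flux}
\end{equation}

We first show that $\mathcal N(0)\gtrsim1$ on the chosen side. In the symmetric case this is (\ref{trace}). In the asymmetric case, (\ref{flux}) at $s=0$ and the estimate of Step 2 give $|\Phi_s(0)|\gtrsim|k||\Phi(0)|$ on each side. By (\ref{pbound}), $|\Phi_s(0)|\gtrsim|k||p|$ on at least one side. By (\ref{share}) this then holds on both. Also $\mathcal N(0)\lesssim|k|^{1/2}$, by (\ref{trace}) and (\ref{zero}).

Now take a closed subinterval of $[0,s_1]$ on which $v^2\neq u$. Let $\kappa^2=k^2(v^2-\zeta)$ with $\mathrm{Re}\,\kappa>0$, and write $\Phi=\phi_1+\phi_2$, $\Phi_s=\kappa(\phi_1-\phi_2)$. Then (\ref{schr}) gives
\[
\phi_{2,s}=-\kappa\phi_2+O(|\phi_1|+|\phi_2|).
\]
The argument of $\epsilon\kappa$ tends to $-\theta$ where $v^2>u$, and to $-\theta-\pi/2$ where $v^2<u$. In both cases $-\mathrm{Im}(\epsilon\kappa)\gtrsim|\epsilon\kappa|$. So (\ref{flux}) gives $|\phi_1|^2-|\phi_2|^2\lesssim|\phi_1||\phi_2|$, that is, $|\phi_1|\lesssim|\phi_2|$. Therefore $\mathcal N$ is comparable to $|\phi_2|$, and
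\[
(\ln|\phi_2|)_s=-\mathrm{Re}\,\kappa+O(1).
\]
Across a short interval containing the point $v^2=u$, Gronwall's inequality shows that $\ln\mathcal N$ changes by at most $O(|k|)$ times its length. That length is arbitrary, so
\begin{equation}
\lim_{|k|\to\infty}\frac{\ln|G(|k|e^{i\theta})|}{|k|}=-W_0\cos\theta-W_1|\sin\theta| ,
\label{ind}
\end{equation}
where
\[
W_0=\int_0^{s_1}\sqrt{\max(v^2-u,0)}\,ds,\qquad W_1=\int_0^{s_1}\sqrt{\max(u-v^2,0)}\,ds .
\]
By reflection (\ref{ind}) also holds for $-\pi/8<\theta<0$. The Lemma gives $W_1>0$.

\emph{Step 6: contradiction.} Choose $0<\theta<\theta_0<\pi/8$ and a number $W$ with $W_1\tan\theta<W<W_1\tan\theta_0$. The function $G(k)e^{(W_0+W)k}$ is analytic and of exponential type in $\Omega$. By (\ref{ind}) it is bounded on the rays $\arg k=\pm\theta_0$. The Phragm\'en-Lindel\"of principle \cite{Titchmarsh} says that a function of exponential type in a sector of opening less than $\pi$ is bounded if it is bounded on the boundary. Yet by (\ref{ind}) our function grows exponentially on the ray $\arg k=\theta$. This contradiction proves the theorem. \hfill$\square$

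\subsection{The Levi-Civita metric}

We first consider any bulk with $\mathcal U=0$. Then $X$ follows a geodesic of the field space, and (\ref{bg}) integrates to
\begin{equation}
B=1+b_0s,\qquad N=B^{u},\qquad N^2Q=2ub_0^2/B^2 .
\end{equation}
For an asymmetric wormhole, $u$ in these formulas stands for $n_0/b_0$ on the side considered. The component of $\Phi$ along $Y$ decouples in (\ref{schr}), and its potential is
\begin{equation}
U_\parallel=\frac{b_0^2}{B^2}\left[4u(1-\lambda)(1-2u\lambda)-\frac14\right],\qquad
\lambda=\frac{(u-1)b_0^2}{k^2N^2+(u-1)b_0^2}.
\label{Upar}
\end{equation}
The other components have $U=-N^2\mathcal R-b_0^2/(4B^2)$. So (A) and (C) hold whenever $b_0>0$ and the field space has bounded curvature. For mirror-symmetric wormholes with $u>0$ we can be more specific.

\emph{Case $u<1$.} Every sufficiently large $k$ is unstable. Indeed, Step 4 gives at each such $k$ a mode whose parallel component is nonzero and which has $\omega^2/k^2$ close to $u$. The potential $k^2B^{2u-2}+O(s^{-2})$ tends to zero. For real $\omega^2>0$ the Liouville-Green solutions \cite{Olver} oscillate without decay. Hence $\omega^2$ is not real.

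\emph{Case $u>1$.} Bulk waves are trapped between the throat and the point $s_t$ where $v^2=u$. Put
\begin{equation}
W_t=\int_0^{s_t}\sqrt{u-v^2}\,ds,\qquad \tau=\int_0^{s_t}\frac{\sqrt u\,ds}{\sqrt{u-v^2}},\qquad \omega=k\sqrt u+\varpi .
\end{equation}
The coefficients are analytic and the turning point is simple, so the standard Airy approximation \cite{Olver} applies, uniformly for bounded complex $\varpi$. Up to a common factor, the decaying solution has
\[
\Phi(0)=\sin\psi+o(1),\qquad \Phi_s(0)=-k\sqrt{u-1}\,[\cos\psi+o(1)],
\]
with $\psi=kW_t+\tau\varpi+\pi/4$. Condition (\ref{odd}) reads $2ub_0\Phi_s=[2k\sqrt u\,\varpi+O(1)]\Phi$. It therefore becomes
\begin{equation}
\varpi\sin\psi+b_0\sqrt{u(u-1)}\,\cos\psi=o(1).
\end{equation}
Take the wave numbers $k=(j-\frac14)\pi/W_t$ with integer $j\to\infty$. The limiting equation has a simple root $\varpi=i\Gamma$ with $\Gamma>0$, where
\begin{equation}
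\Gamma\tanh(\tau\Gamma)=\tfrac12\sqrt{P_{z0}(\sigma_0+P_{z0})}.
\label{rate}
\end{equation}
By Hurwitz's theorem the exact growth rates at these wave numbers, per unit proper time at the throat, tend to $\Gamma$. They do not decay at short wavelengths.

\emph{Case $u=1$.} This is the excluded case $\sigma_0+P_{z0}=0$. The parallel component is $\Psi\propto K_2(qB)$, with $q^2=(k^2-\omega^2)/b_0^2$ and $\mathrm{Re}\,q>0$. Condition (\ref{odd}) becomes $qK_2'(q)/K_2(q)=-2-q^2/2$, which is $K_0(q)=0$. This has no root with $\mathrm{Re}\,q>0$. In vacuum there is no other component, so the bending modes (\ref{odd}) do not grow. The hypothesis $\sigma_0+P_{z0}\neq0$ is thus needed for this instability.

For the LC metric we have, up to constant factors,
\begin{equation}
e^{\gamma}=r^{2\delta},\qquad e^{\alpha}=e^{\xi}=r^{2\delta(2\delta-1)},\qquad e^{\beta}=r^{1-2\delta},
\end{equation}
so that $u=(1-2\delta)^{-2}$. \emph{Every mirror-symmetric LC wormhole with $\delta\neq0,\frac12,1$ is unstable, for every radius and every EoS.} The three exceptions are the flat metrics $\delta=0,\frac12$ and the boost-invariant metric $\delta=1$. For $0<\delta<1$ with $\delta\neq\frac12$, Eq.~(\ref{rate}) gives
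\begin{equation}
\Gamma>\frac{2\sqrt{\delta(1-\delta)}}{a^{4\delta^2-2\delta+1}} .
\end{equation}
This covers the whole range $0<\delta<\frac12$ in which \cite{MHA,ES3} found radial stability for suitable EoS. Part (b) of the theorem applies to any two LC regions with $0<\delta_\pm<\frac12$, since then $c_0>0$ and $\beta'>0$ on both sides.

\section{Applications}

\subsection{Instability of the cylindrical TSW with negative cosmological constant}

The wormholes of \cite{ES3} are cut from the Linet-Tian metric. In units with $\Lambda=-3$ and with $\alpha=0$, the functions $e^\gamma,e^\xi,e^\beta$ are proportional to
\begin{equation}
\sinh^{1/3}(3r)\,\tanh^{\,p_i-1/3}(3r/2),\qquad
(p_t,p_z,p_\varphi)=\frac{(2\delta,\ 4\delta^2-2\delta,\ 1-2\delta)}{4\delta^2-2\delta+1}.
\end{equation}
Take $0<\delta\leq\frac12$. Then $\beta$ increases, $B$ is unbounded, and
\[
\frac{d(\gamma-\xi)}{dr}=\frac{3(p_t-p_z)}{\sinh3r}>0 .
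\]
So (A) and (B) hold, and $\sigma_0+P_{z0}>0$.

It remains to check (C). After a shift of $\ell$ we have $N,B\propto\ell^2$ and $Y=\sqrt2/\ell$ at large $\ell$, with relative errors $O(\ell^{-3})$. The end is at finite optical distance and $v$ is bounded. Since $\nabla^2\mathcal V=2\mathcal V=Q-2nb$,
\[
M|_{\epsilon=0}=-\frac2{\ell^2}+O(\ell^{-5}),\qquad \frac{(\sqrt B)_{ss}}{N^2\sqrt B}=\frac2{\ell^2}+O(\ell^{-5}).
\]
The leading terms cancel in $U$. The rest of $M$ is $2\mu(2YY'+bQ)+2\mu^2Q^2$. It is $O(\ell^{-4})$, because $\mu$ is bounded and $2YY'+bQ=O(\ell^{-6})$. Hence $U$ is bounded.

The usual reflecting condition at infinity is the limit of a distant wall with fixed induced metric. At such a wall $\Psi=-Y\eta$ and $T+(n-wb/v^2)\eta=0$. By (\ref{rec}) this gives $\partial_s\ln(\Psi/Y)=N\mu Q+O(1/\ell)$. In the limit it becomes $\Phi_s=\vartheta\Phi$ with $\vartheta=\epsilon\lim NB^2cQ$, which is of the form allowed in (C).

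All mirror-symmetric Linet-Tian wormholes with $0<\delta\leq\frac12$ are therefore unstable, for every EoS. Part (b) applies to the asymmetric ones with $0<\delta_\pm\leq\frac12$.

\subsection{Instability of the Brans-Dicke cylindrical TSW}

The solutions used in \cite{ES2,MHA} have BD scalar $\phi\propto r^{1-\hat n}$, with constants $\hat n,\hat d$ and $\omega_{BD}>-3/2$. Their Jordan-frame metric is
\begin{equation}
\mathcal H^2\left[r^{2\hat d(\hat d-\hat n)+\hat\Omega}(-dt^2+dr^2)+r^{2\hat d}dz^2\right]+\mathcal H^{-2}\hat W^2r^{2(\hat n-\hat d)}d\varphi^2 .
\end{equation}
Here $\hat\Omega=[\omega_{BD}(\hat n-1)+2\hat n](\hat n-1)$ and $\mathcal H=1+\hat c^2r^{\hat n+1-2\hat d}$, where $\hat c$ measures the magnetic field.

In the Einstein frame $\mathcal U=0$, and the field space is the product of a line and a hyperbolic plane. Its curvature is bounded. The factor $\mathcal H$ cancels in $N$ and $B$, and one finds $B\propto r$ and $N\propto r^u$ with
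\begin{equation}
u=\tfrac14(\hat n+1-2\hat d)^2+\tfrac14(2\omega_{BD}+3)(\hat n-1)^2 .
\end{equation}
Since $Q=2ub^2$, assumption (B) holds for a mirror-symmetric wormhole whenever $u\neq0$.

\emph{Every mirror-symmetric BD wormhole of this family with $u\neq0,1$ is unstable, for any EoS, radius and magnetic field.} For $u<1$ all large wave numbers are unstable. For $u>1$ the rate (\ref{rate}) applies, in Einstein-frame quantities.

Mirror symmetry means here that $\mathcal A$ is even, so the shell carries the current required by the magnetic field. If the field is instead continued through the throat without a current, $\mathcal A-\mathcal A_0$ is odd. That gluing is covered by part (b) of the theorem, provided $\beta'\neq0$ or $\phi'\neq0$ at the throat.

\section{Conclusion}

The condition $V''(a_0)>0$ is not sufficient for the stability of a cylindrical TSW. Once the throat may bend and the bulk may radiate, a mirror-symmetric wormhole obeying (A)--(C) can be stable only if
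\begin{equation}
\sigma_0+P_{z0}=0 ,
\end{equation}
that is, only if its bulk is boost invariant along the axis. No choice of EoS removes this restriction. The same equality is necessary for asymmetric wormholes with an elastic shell, unless the squared sound speed takes the single value $-P_{z0}/\sigma_0$.

The result concerns linear modes of an infinitely thin shell. It does not decide the stability of wormholes with $\sigma_0+P_{z0}=0$, such as those cut from the cosmic string metric. Nor does it cover ends of bounded area, radial electric or azimuthal magnetic fields, or asymmetric shells that are not elastic. These cases, and the nonlinear outcome of the instability, are left for future work.

\end{document}
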